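\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\kp}{\kappa(\mathfrak{p})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Descent of Injectivity by Minimal Resolutions]{Faithfully Flat
  Descent of Injectivity\\ by Minimal Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $R$ be a commutative noetherian ring and $S$ a faithfully flat
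  $R$-algebra. By a theorem of Christensen and K\"oksal, as improved by
  Christensen and Iyengar, an $R$-module $N$ is injective provided that
  $\Hom_R(S,N)$ is injective and $\Ext_R^{>0}(S,N)$ vanishes. We give a
  short proof that uses only injective envelopes and Hom-tensor
  adjunction. It rests on choosing an element with maximal annihilator
  in the minimal injective resolution of $N$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $R$ be a commutative ring and $S$ a faithfully flat $R$-algebra. The
functor $S\otimes_R-$ both preserves and detects flatness of modules. The
functor $\Hom_R(S,-)$ preserves injectivity but does not detect it: for
$R=\mathbb{Z}$ and $S=\mathbb{Z}[1/2]\times\mathbb{Z}[1/3]$, it sends the
non-injective module $\mathbb{Z}$ to zero. Over a noetherian ring the
remedy is to take its derived functors into account. The purpose of this
note is to give an elementary proof of that fact.

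\begin{mainthm}
  Let $R$ be a commutative noetherian ring, $S$ a faithfully flat
  $R$-algebra, and $N$ an $R$-module with $\Ext_R^n(S,N)=0$ for every
  $n>0$. If the $S$-module $\Hom_R(S,N)$ is injective, then so is the
  $R$-module $N$.
\end{mainthm}

\noindent
This is part of Theorem~\ref{thm:modules}, and the entire proof is in
Section~\ref{sec:modules}. Section~\ref{sec:complexes} applies the same
argument to the injective dimension of complexes. Some condition on $R$
is necessary: Dai and Hu \cite[prop.~4.3]{DH} construct a faithfully flat
extension $R\subset S$ of von Neumann regular rings with
$\Ext_R^n(S,R)=0$ for all $n\ge 0$. As this inclusion cannot split, their
module $R$ is not injective.
\begin{equation*}
  \ast \ \ast \ \ast
\end{equation*}
The Main Theorem is due to Christensen and K\"oksal \cite[thm.~1.7]{CK},
under the further assumption that flat $R$-modules have finite projective
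dimension. They build an unbounded acyclic complex of injective modules
around a cotorsion cosyzygy of $N$, and they split it by means of the
cosupport theory of Benson, Iyengar, and Krause \cite{BIK}. Christensen
and Iyengar \cite[cor.~3.1]{CI} removed the extra assumption. Theirs is
the simplest earlier proof we know, and it is the one invoked in the
recent work of Shaul \cite[prop.~2.1]{Sh}. They reduce the problem to
showing that the functors $\Ext_R^*(\kp,-)$, where $\kp$ ranges over the
residue fields of $R$, detect injective dimension
\cite[thm.~1.1]{CI}. That is where the difficulty lies. They settle it
with Baer's criterion, noetherian induction, and an analysis of the
truncations of $\RHom_R(R/\p,N)$ in the derived category of $R/\p$,
carried out in a sequence of five claims.

We keep the reduction to residue fields from \cite{CI}, and
Lemma~\ref{lem:key} is their detection theorem restated for minimal
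complexes. Our contribution is the proof of that lemma, which replaces
the five claims by a chase of one element. The point is to apply the
maximal condition to annihilators of elements in a minimal resolution,
where \cite{CI} applies it to ideals with non-vanishing Ext. As a result,
the proof of the Main Theorem needs no derived categories, no support
theory, no long exact sequences, and no structure theory of injective
modules. The ingredients are classical. It is standard that a maximal
annihilator is prime; the link between minimal injective resolutions and
residue fields, in a localized form, goes back to Bass \cite{Ba}; and
noetherian induction over the primes that occur in a complex of injective
modules is used by Neeman \cite[sec.~2]{Ne}.

\section{Injective modules}
\label{sec:modules}

\noindent
From here on, $R$ denotes a commutative noetherian ring. An $R$-algebra
$S$ need not be commutative, and $S$-modules are left modules. For a
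prime ideal $\p$ in $R$, we write $\kp$ for the field of fractions of
$R/\p$. Complexes are indexed cohomologically, and their differentials
are denoted $\partial$.

\begin{ipg}
  \label{adjunction}
  Let $S$ be an $R$-algebra. For $R$-modules $F$ and $I$ and an
  $S$-module $J$, Hom-tensor adjunction gives isomorphisms of functors
  \begin{align*}
    \Hom_R(-,\Hom_R(F,I)) &\cong \Hom_R(-\otimes_R F,I)\,,\\
    \Hom_S(-,\Hom_R(S,I)) &\cong \Hom_R(-,I)\,,\\
    \Hom_R(-,J) &\cong \Hom_S(S\otimes_R-,J)\,.
  \end{align*}
  Suppose $I$ is injective. By the first isomorphism $\Hom_R(F,I)$ is
  injective over $R$ when $F$ is flat, and by the second $\Hom_R(S,I)$ is
  injective over $S$. The third shows that injective $S$-modules are
  injective over $R$ when $S$ is flat.
\end{ipg}

\begin{ipg}
  \label{minimal}
  A complex $E$ of injective $R$-modules is \emph{minimal} if the cycles
  form an essential submodule in each degree. That is, every non-zero
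  element of every $E^n$ has a non-zero multiple that is a cycle. Each
  $R$-module $N$ has a minimal injective resolution
  $E=(0\to E^0\to E^1\to\cdots)$: take for $E^0$ an injective envelope of
  $N$, for $E^1$ an injective envelope of $E^0/N$, and so on; see
  \cite[\S 18]{Ma}.
\end{ipg}

The next lemma carries the argument. For the Main Theorem it is applied
with $d=0$.

\begin{lem}
  \label{lem:key}
  Let $E$ be a minimal complex of injective $R$-modules and $d$ an
  integer. If\/ $\HH^n(\Hom_R(\kp,E))=0$ holds for all prime ideals $\p$
  and all $n>d$, then one has $E^n=0$ for all $n>d$.
\end{lem}

\begin{proof}
  Suppose not. As $R$ is noetherian, among the annihilators of non-zero
  elements of the modules $E^{d+1},E^{d+2},\dots$ there is a maximal one,
  say $\p=\ann(x)$ with $x\in E^n$ and $n>d$. By maximality, every
  non-zero multiple of $x$ has annihilator $\p$. Hence $\p$ is prime: if
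  $ab\in\p$ and $a\notin\p$, then $b\in\ann(ax)=\p$. As $E$ is minimal,
  we may replace $x$ by a non-zero multiple and assume $\partial x=0$.

  Since $E^n$ is injective, the map $R/\p\to E^n$ given by $1\mapsto x$
  extends to a homomorphism $f\colon\kp\to E^n$. We claim that
  $\partial f=0$. Given $u\in\kp$, choose $s\in R\setminus\p$ with
  $su\in R/\p$. Then $f(su)$ is a multiple of the cycle $x$, so
  $s\,\partial f(u)=0$. Thus the element $\partial f(u)$ of $E^{n+1}$ is
  annihilated by $s$ as well as by $\p$, and it is zero by maximality of
  $\p$.

  The hypothesis now provides $g\colon\kp\to E^{n-1}$ with
  $\partial g=f$. The element $y=g(1)$ satisfies
  \begin{equation*}
    \partial y = x \qquad\text{and}\qquad \p y=0\,;
  \end{equation*}
  in particular, $y\ne0$. If a multiple $ry$ is a cycle, then $rx=0$, so
  $r\in\p$ and $ry=0$. This contradicts the minimality of $E$.
\end{proof}

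\begin{thm}
  \label{thm:modules}
  Let $R$ be a commutative noetherian ring and $S$ a faithfully flat
  $R$-algebra. For an $R$-module $N$ the following are equivalent.
  \begin{enumerate}
  \item[(i)] $N$ is injective.
  \item[(ii)] $\Ext_R^{>0}(S,N)=0$, and $\Hom_R(S,N)$ is injective over
    $R$.
  \item[(iii)] $\Ext_R^{>0}(S,N)=0$, and $\Hom_R(S,N)$ is injective over
    $S$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The implications (i)$\,\Rightarrow\,$(iii)$\,\Rightarrow\,$(ii) follow
  from \ref{adjunction}. Assume (ii), and let $E$ be a minimal injective
  resolution of $N$. By the vanishing of Ext, the sequence
  \begin{equation*}
    0 \lra \Hom_R(S,N) \lra \Hom_R(S,E^0) \lra \Hom_R(S,E^1) \lra \cdots
  \end{equation*}
  is exact. Its terms are injective $R$-modules, by (ii) and
  \ref{adjunction}, so it splits step by step from the left. It therefore
  stays exact under $\Hom_R(\kp,-)$ for every prime ideal $\p$, and
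  adjunction yields
  \begin{equation*}
    \HH^n(\Hom_R(\kp\otimes_R S,E))=0 \quad\text{for all } n>0\,.
  \end{equation*}
  As $S$ is faithfully flat, the $\kp$-vector space $\kp\otimes_R S$ is
  non-zero, so it has $\kp$ as a direct summand. Hence
  $\HH^n(\Hom_R(\kp,E))=0$ holds for all $n>0$. Lemma~\ref{lem:key} gives
  $E^1=0$, so $N\cong E^0$ is injective.
\end{proof}

The proof of (ii)$\,\Rightarrow\,$(i) does not use the multiplication in
$S$. It applies verbatim to any faithfully flat $R$-module, which is the
generality of \cite[rmk.~3.2]{CI}.

\section{Injective dimension}
\label{sec:complexes}

\noindent
The complex in Lemma~\ref{lem:key} need not be bounded, so the argument
also gives \cite[thm.~2.2]{CK}, again with no assumption on flat
$R$-modules. The only additional input is the existence of minimal
resolutions of complexes.

\begin{ipg}
  \label{semi}
  A complex $I$ of injective modules is \emph{semi-injective} if
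  $\Hom(A,I)$ is acyclic for every acyclic complex $A$. A
  \emph{semi-injective resolution} of a complex $N$ is such a complex
  that is isomorphic to $N$ in the derived category. Every complex has
  one, and any two are homotopy equivalent; see \cite[sec.~1]{AF}. Every
  complex of injective modules is the direct sum of a minimal complex and
  a contractible one \cite[lem.~B.1 and prop.~B.2]{Kr}, so the resolution
  can be chosen minimal. The \emph{injective dimension} $\id N$ is the
  infimum of the integers $d$ for which $N$ has a semi-injective
  resolution that is zero in all degrees $n>d$.
\end{ipg}

\begin{thm}
  \label{thm:complexes}
  Let $R$ be a commutative noetherian ring, $S$ a flat $R$-algebra, and
  $N$ a complex of $R$-modules. One has
  \begin{equation*}
    \id_R N \;\ge\; \id_S\RHom_R(S,N) \;\ge\; \id_R\RHom_R(S,N)\,,
  \end{equation*}
  and the three quantities agree if $S$ is faithfully flat.
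\end{thm}

\begin{proof}
  The isomorphisms in \ref{adjunction} hold for complexes. By the second
  one, $\Hom_R(S,-)$ takes a semi-injective resolution of $N$ to a
  semi-injective resolution of $\RHom_R(S,N)$ over $S$. By the third, a
  semi-injective complex over $S$ is semi-injective over $R$. This proves
  the two inequalities.

  Now let $S$ be faithfully flat, and let $d$ be an integer such that
  $\RHom_R(S,N)$ has a semi-injective resolution $J$ over $R$ with
  $J^n=0$ for $n>d$. We must show $\id_RN\le d$. Let $E$ be a minimal
  semi-injective resolution of $N$. The complex $\Hom_R(S,E)$ is a
  semi-injective resolution of $\RHom_R(S,N)$ over $R$, so it is homotopy
  equivalent to $J$. For every prime ideal $\p$ and all $n>d$ it follows
  that
  \begin{equation*}
    \HH^n(\Hom_R(\kp\otimes_R S,E)) \cong \HH^n(\Hom_R(\kp,J)) = 0\,.
  \end{equation*}
  Since $\kp$ is a direct summand of $\kp\otimes_R S$,
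  Lemma~\ref{lem:key} applies and yields $E^n=0$ for all $n>d$.
\end{proof}

\end{document}
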